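# Uniform Equilibria in Short-Stage Stochastic Games: Strong Convergence Suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic games with short stages approximate games played in continuous time. A long-run guarantee is useful in this setting only if the time it needs to take effect stays bounded as the stages shrink. Neyman obtained such guarantees for *exact* families, whose payoff and transition rates do not depend on the stage duration. We show that exactness is unnecessary: every strongly converging family, with any number of players, has an asymptotic uniform equilibrium payoff. For zero-sum games we give a complete criterion. An arbitrary family on fixed finite state and action sets has an asymptotic uniform value if and only if its discounted values converge as the discount rate and the stage duration tend to zero jointly.

## 1 Introduction

Patient players in a stochastic game want strategies that work for every long horizon. Mertens and Neyman [1981] proved that such strategies exist in all finite zero-sum games: for each $\varepsilon>0$, each player has one strategy that is $\varepsilon$-optimal whenever the number of stages is large enough. How large depends on the game.

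This dependence matters when the stages are short. Neyman [2013] studied families $(\Gamma_\delta)$ in which a stage lasts $\delta$ units of time, and payoffs and transition probabilities are of order $\delta$. He distinguished three ways in which a family can approach its continuous-time limit, and proved an existence theorem for each.

1. Under *convergence*, the payoff and transition rates have limits. An asymptotic discounted equilibrium payoff then exists.
2. Under *strong convergence*, transitions that are impossible in the limit are also impossible in $\Gamma_\delta$. An asymptotic limiting-average equilibrium payoff then exists.
3. Under *exactness*, the rates do not depend on $\delta$. An asymptotic uniform equilibrium payoff then exists.

Only the third theorem gives a horizon, measured in time, that works for all small $\delta$. Its hypothesis is restrictive. If a stage allows one jump at rate $q$, the jump has probability $1-e^{-q\delta}$ rather than $q\delta$, and the family is not exact. This leaves a question that, to our knowledge, has remained open even for zero-sum games: *does strong convergence suffice for uniform guarantees?*

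Two obvious approaches fail. Applying the Mertens–Neyman theorem to each $\Gamma_\delta$ gives no control over the horizon as $\delta\to0$. Coupling $\Gamma_\delta$ with an exact game fails too, because over a long enough play even a tiny error in a rate becomes visible.

We answer the question affirmatively by making the horizon explicit. Suppose that the discounted value moves little as the discount rate ranges over $(0,\rho_0]$. Semi-algebraicity then makes its total variation small, by a bound that ignores the numerical data of the game. A suitably parametrized Mertens–Neyman strategy turns small variation into a guarantee that takes effect after time proportional to $1/\rho_0$. We obtain the following results.

- We bound the horizon by $4/(\varepsilon^2\rho_0)$ units of time, with no dependence on how small the stage duration or the transition rates are (Section 3).
- We characterize the zero-sum families that have an asymptotic uniform value. The criterion assumes neither convergence nor a fixed set of possible transitions, and all strongly converging families meet it (Section 4).
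- We determine the zero-sum limit games for which ordinary convergence already suffices (Section 4).
- We prove that every strongly converging family has an asymptotic uniform equilibrium payoff, for any number of players (Section 5).
- We apply the results to two natural discretizations, and show that the joint limit in the criterion cannot be replaced by iterated limits (Section 6).

The appendix contains all proofs.

## 2 Games with Short Stages

Fix finite nonempty sets of players $I$, states $S$, and actions $A^i$ for $i\in I$. Put $A=\prod_iA^i$. All norms are supremum norms, and inequalities between vectors are coordinatewise.

### 2.1 Rates and Families

A *rate model* $(g,\mu)$ consists of payoff rates $g:S\times A\to[0,1]^I$ and transition rates $\mu(z,a,z')\ge0$ for $z'\ne z$. For $f\in\mathbb R^S$, write
$$\mu f(z,a)=\sum_{z'\ne z}\mu(z,a,z')\,\bigl(f(z')-f(z)\bigr).$$
Functions of action profiles are extended to distributions by taking expectations.

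Let $\delta>0$ satisfy $\delta\sum_{z'\neq z}\mu(z,a,z')\le1$ for all $z,a$. The game $\Gamma(g,\mu,\delta)$ is played in stages $t=0,1,\dots$. In state $z_t$ the players simultaneously choose a profile $a_t$ and receive $\delta g(z_t,a_t)$. The state moves to $z'\ne z_t$ with probability $\delta\mu(z_t,a_t,z')$, and otherwise stays put. We call this kernel $p$, so that $pf=f+\delta\mu f$.

Players observe all past states and actions, and randomize independently. Under a strategy profile $\sigma$, the average payoff per unit of time over $n$ stages is
$$\gamma^i_n(z,\sigma)=\mathbb E_{z,\sigma}\Bigl[\frac1n\sum_{t<n}g^i(z_t,a_t)\Bigr].$$

**Definition 2.1 (Families).** A *family* consists of games $\Gamma_\delta=\Gamma(g_\delta,\mu_\delta,\delta)$ for all small $\delta>0$.

- It *converges* to $(g,\mu)$ if $g_\delta\to g$ and $\mu_\delta\to\mu$ as $\delta\to0$.
- It *converges strongly* if, in addition, $\mu_\delta$ and $\mu$ have the same zero entries for all small $\delta$.
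- It is *exact* if $(g_\delta,\mu_\delta)=(g,\mu)$ for all $\delta$.

### 2.2 Uniform Payoffs

**Definition 2.2 (Asymptotic Uniform Equilibrium Payoff).** A vector $u\in[0,1]^{I\times S}$ is an *asymptotic uniform equilibrium payoff* if for every $\varepsilon>0$ there are $\delta_0,T>0$ with the following property. Each $\Gamma_\delta$ with $\delta<\delta_0$ has a profile $\sigma$ such that
$$\gamma_n^i(z,\sigma)\ge u^i(z)-\varepsilon
\qquad\text{and}\qquad
\gamma_n^i(z,\tilde\sigma^i,\sigma^{-i})\le u^i(z)+\varepsilon$$
for all players $i$, states $z$, deviations $\tilde\sigma^i$, and $n$ with $n\delta\ge T$.

The profile may depend on $\delta$, but $T$ may not. Allowing horizons that end inside a stage changes the averages by at most $\delta/T$, so it gives the same notion.

A game is *zero-sum* if $I=\{1,2\}$ and $g^2=1-g^1$. A zero-sum family has *asymptotic uniform value* $v$ if $(v,1-v)$ is an asymptotic uniform equilibrium payoff. Equivalently, with the quantifiers above, player 1 can keep $\gamma_n^1$ at least $v-\varepsilon$ and player 2 can keep it at most $v+\varepsilon$.

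### 2.3 Discounted Minmax Values

For $\rho>0$, the *discounted minmax value* $v^i_\rho=v^i_\rho(g,\mu)$ is the solution $f\in\mathbb R^S$ of
$$\rho f(z)=\min_{x^{-i}}\max_{a^i}\,(\rho g^i+\mu f)(z,a^i,x^{-i}),\tag{1}$$
where $x^{-i}$ ranges over profiles of independent mixed actions of the other players. With $\lambda=\rho\delta/(1+\rho\delta)$, equation (1) is equivalent to
$$f(z)=\min_{x^{-i}}\max_{a^i}\,\bigl(\lambda g^i+(1-\lambda)pf\bigr)(z,a^i,x^{-i}).\tag{2}$$
The right side of (2) is a contraction that preserves $[0,1]^S$. So the solution exists, is unique, and lies in $[0,1]^S$.

In the zero-sum case, $v^1_\rho$ is the value of the game whose stage weights are $\lambda(1-\lambda)^t$ [Shapley 1953], and $v^2_\rho=1-v^1_\rho$ by the minimax theorem. For a family, we write $v^i_{\rho,\delta}=v^i_\rho(g_\delta,\mu_\delta)$.

The next estimate is a version of one due to Solan [2003]. Its bound does not involve $\rho$.

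**Lemma 2.3 (Relative Errors).** *If $e^{-\theta}\mu\le\mu'\le e^\theta\mu$ with $\theta\ge0$, then for all $i$ and $\rho>0$,*
$$\|v^i_\rho(g,\mu)-v^i_\rho(g',\mu')\|\le\|g-g'\|+e^{2|S|\theta}-1 .$$

Since $v^i_{\rho'}(g,\mu)=v^i_\rho(g,(\rho/\rho')\mu)$, the lemma also shows that $v^i_\rho$ is continuous in $\rho$.

## 3 Guarantees on a Fixed Time Scale

### 3.1 From Oscillation to Variation

Put
$$\operatorname{osc}^i(\rho_0)=\sup\bigl\{\|v^i_\rho-v^i_{\rho'}\|:0<\rho,\rho'\le\rho_0\bigr\}.$$
Lemma 2.3 controls this quantity under perturbation. The Mertens–Neyman construction needs total variation instead. On fixed state and action sets the two are comparable.

**Lemma 3.1 (Variation).** *There is $K\ge1$, depending only on $I$, $S$ and the action sets, such that in every rate model and for every $\rho_0>0$, the total variation of $\rho\mapsto v^i_\rho$ on $(0,\rho_0]$ is at most $K\operatorname{osc}^i(\rho_0)$.*

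In particular $v^i=\lim_{\rho\to0}v^i_\rho$ exists in every rate model.

### 3.2 An Explicit Horizon

The following lemma adapts the argument of Mertens and Neyman [1981]. We parametrize the discount weight by the arc length of the value curve, which makes the horizon depend only on the initial weight and the accuracy. Write $\mathcal F_t=\sigma(z_0,a_0,\dots,z_t)$.

**Lemma 3.2 (Control).** *Let $h:S\times A\to[0,1]$. Let $\lambda\mapsto w_\lambda\in[0,1]^S$ be continuous on $(0,\lambda_0]$, with total variation $V$. Suppose that $0<\varepsilon\le1/4$ and $\lambda_0+V\le\varepsilon^2$. Then there are $\mathcal F_t$-measurable weights $\lambda_t\in(0,\lambda_0]$ with the following property. Whenever a law on plays starting at $z$ satisfies*
$$\mathbb E\bigl[\lambda_th(z_t,a_t)+(1-\lambda_t)w_{\lambda_t}(z_{t+1})\mid\mathcal F_t\bigr]\ge w_{\lambda_t}(z_t)\quad\text{for all }t,\tag{3}$$
*we have*

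1. *$\mathbb E\bigl[\frac1n\sum_{t<n}h(z_t,a_t)\bigr]\ge w_{\lambda_0}(z)-14\varepsilon$ for all $n\ge2/(\varepsilon^2\lambda_0)$;*
2. *$\mathbb E[w_{\lambda_0}(z_\tau)]\ge w_{\lambda_0}(z)-2\varepsilon$ for every bounded stopping time $\tau$.*

Combining the two lemmas gives a guarantee in units of time.

**Theorem 3.3 (Bounded Horizon).** *Consider a game $\Gamma(g,\mu,\delta)$ and a player $i$. Let $0<\varepsilon\le1/4$ and $\rho_0>0$ satisfy*
$$\rho_0\delta\le\varepsilon^2/2,\qquad\operatorname{osc}^i(\rho_0)\le\varepsilon^2/(2K).$$
*Then the other players have strategies $\sigma^{-i}$ such that $\gamma^i_n(z,\sigma^i,\sigma^{-i})\le v^i_{\rho_0}(z)+14\varepsilon$ for all $z$, all $\sigma^i$, and all $n$ with $n\delta\ge4/(\varepsilon^2\rho_0)$.*

**Corollary 3.4 (Punishment).** *Suppose that $v^i_{\rho,\delta}\to v^i$ as $(\rho,\delta)\to(0,0)$. For every $\varepsilon>0$ there are $\delta_0,T>0$ such that, in each $\Gamma_\delta$ with $\delta<\delta_0$, one profile of the other players holds $\gamma_n^i$ to at most $v^i(z)+\varepsilon$, from every state $z$ and for all $n\delta\ge T$.*

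## 4 The Asymptotic Uniform Value

In this section all games are zero-sum, and we drop the superscript of player 1.

**Theorem 4.1 (Criterion).** *A family has asymptotic uniform value $v$ if and only if*
$$\lim_{(\rho,\delta)\to(0,0)}v_{\rho,\delta}=v.$$

The family need not converge. If its rates are rational functions of $\delta$ with rational coefficients, the criterion is a first-order sentence about the real field. Existence of an asymptotic uniform value is then decidable, by Tarski's theorem.

**Corollary 4.2 (Strong Convergence).** *A family that converges strongly to $(g,\mu)$ has asymptotic uniform value $\lim_{\rho\to0}v_\rho(g,\mu)$.*

The criterion also identifies when strong convergence can be weakened to convergence.

**Theorem 4.3 (Ordinary Convergence).** *Every family that converges to $(g,\mu)$ has an asymptotic uniform value if and only if $\lim_{\rho\to0}v_\rho(g,\mu)$ is independent of the initial state.*

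## 5 Equilibria for Any Number of Players

We now return to arbitrary payoffs.

**Theorem 5.1 (Existence).** *Every strongly converging family has an asymptotic uniform equilibrium payoff.*

The equilibrium has the form used by Neyman [2013, 2017]. The players follow a pure schedule and punish the first player who leaves it. A deviation is seen after one stage, during which the state changes with probability only $O(\delta)$. So it is enough that the schedule gives each player about their minmax value from every state. Corollary 3.4 supplies punishments with a bounded horizon, and two further lemmas supply the schedule.

Let $(g,\mu)$ be the limit model and $v^i=\lim_{\rho\to0}v^i_\rho(g,\mu)$. A *plan* $y$ assigns to each state $z$ a distribution $y(\cdot\mid z)$ on $A$, possibly correlated. It induces a generator $Q_y$ and payoff rates $g_y$. Its long-run payoff is
$$u_y=\Pi_yg_y,\qquad\text{where}\quad\Pi_y=\lim_{\rho\to0}\rho(\rho-Q_y)^{-1}.$$

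**Lemma 5.2 (Acceptable Plans).** *For every $\varepsilon>0$ there is a plan $y$ with rational probabilities such that $u^i_y(z)\ge v^i(z)-\varepsilon$ for all $i$ and $z$.*

This lemma is essentially known [Solan 2018]. We prove it from Lemma 3.2 to keep the paper self-contained.

Let $L$ be a common denominator for $y$. For each $z$, list profiles $a_0(z),\dots,a_{L-1}(z)$ whose frequencies are $y(\cdot\mid z)$. The *schedule* of $y$ plays $a_{t\bmod L}(z_t)$ at stage $t$. It needs no correlation device.

**Lemma 5.3 (Schedules).** *Suppose that the family converges strongly, and fix a rational plan $y$. For every $\varepsilon>0$ there are $\delta_0,T>0$ such that the following holds when $\delta<\delta_0$ and $n\delta\ge T$. Started in any state $z$ at any stage, the schedule's expected average payoff over the next $n$ stages of $\Gamma_\delta$ is within $\varepsilon$ of $u_y(z)$.*

## 6 Case Studies

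### 6.1 One Jump per Stage

Take any rate model, and let $q(z,a)$ be its total jump rate. Discretize it by allowing at most one jump per stage:
$$\mu_\delta(z,a,z')=\mu(z,a,z')\,\frac{1-e^{-\delta q(z,a)}}{\delta q(z,a)},$$
where the fraction is $1$ if $q(z,a)=0$. This family is not exact unless $\mu=0$, but it converges strongly. By Theorem 5.1 it has an asymptotic uniform equilibrium payoff.

### 6.2 Frozen Actions

Another discretization freezes the actions for time $\delta$ and lets the state keep moving. It can behave differently, even when the opponent has a single action.

Take states $z,z'$ with payoff rate 1, and an absorbing state $o$ with payoff rate 0. Action $a$ gives rate 1 to $z\to z'$ and $z'\to o$. Action $b$ gives rate 1 to $z'\to z$ and $z\to o$.

In the limit model, playing $a$ at $z$ and $b$ at $z'$ earns 1 forever. By estimate (4) in Appendix A, $\lim_{\delta\to0}v_{\rho,\delta}(z)=1$. With frozen actions, however, every stage reaches $o$ with positive probability, so $\lim_{\rho\to0}v_{\rho,\delta}(z)=0$. By Theorem 4.1 this converging family has no asymptotic uniform value. Theorem 5.1 therefore fails under ordinary convergence.

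### 6.3 Iterated Limits Are Not Enough

Take one state $z$ and two absorbing states with payoff rates 0 and 1. At $z$, action $a$ pays 1 and leads to the first absorbing state at rate $\delta$. Action $b$ pays 0 and leads to the second at rate $\delta^2$. Equation (1) gives
$$v_{\rho,\delta}(z)=\max\Bigl\{\frac{\rho}{\rho+\delta},\ \frac{\delta^2}{\rho+\delta^2}\Bigr\}.$$
Both iterated limits equal 1 at $z$, and they also agree at the absorbing states. Along $\rho=\delta^{3/2}$, however, the value at $z$ tends to 0. So this family has no asymptotic uniform value.

## 7 Related Work

***Short Stages and Continuous Time.*** The closest work is Neyman [2013], which introduced the notions in Section 2 and proved the three theorems recalled in the introduction. Theorem 5.1 obtains the conclusion of the third under the hypothesis of the second. Neyman [2017] treats games played directly in continuous time. Sorin and Vigeral [2016] and Sorin [2018] study values when the stage duration varies or vanishes.

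***The Uniform Value.*** Semi-algebraic methods for discounted values go back to Bewley and Kohlberg [1976]. Mertens and Neyman [1981] introduced the adaptive discount weight and the submartingale on which Lemma 3.2 is based, and Neyman [2003] extended the method to minmax values. What we add is uniformity over games: Lemmas 3.1 and 3.2 together bound the horizon in terms of oscillation alone. This gives the criterion in Theorem 4.1.

***Perturbed Transitions.*** Solan [2003] proved continuity of values under relative errors in the transitions, using the graph formulas of Freidlin and Wentzell [1984]. Neyman [2026, Section 8] asks whether near-optimal strategies can be chosen independently of small imprecisions in the transition law. We address a different uniformity. Our strategies may use the true law, but the horizon must stay bounded as the stages shrink.

***Acceptable Play.*** Running one Mertens–Neyman process per player, as we do in Appendix D, is an idea of Solan and Vieille [2002]. The decomposition into blocks in the proof of Lemma 5.2 follows Solan [2018].

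## 8 Conclusion

Strong convergence suffices for asymptotic uniform equilibria with any number of players. In zero-sum games, joint convergence of the discounted values is both necessary and sufficient. Both results rest on a horizon bound that does not deteriorate as the stages shrink.

For general payoffs we have proved a sufficient condition, not a characterization. Corollary 3.4 already allows the set of possible transitions to change, but Lemma 5.3 does not. It remains to determine which non-zero-sum families with vanishing transition rates have an asymptotic uniform equilibrium payoff.

# Appendix

## A Properties of Discounted Values

Fix a player $i$, drop the superscript, and write $\Phi$ for the statewise min-max in (1).

***Comparison.*** If $\rho f\le\Phi(\rho g+\mu f)$, then $f\le v_\rho$. Indeed, at a state $z$ maximizing $f-v_\rho$ we have $\mu f(z,a)\le\mu v_\rho(z,a)$ for all $a$. Hence $\rho f(z)\le\rho v_\rho(z)$. The statement with both inequalities reversed holds in the same way.

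Applying this to $v_\rho(g,\mu)$ shifted by a constant gives
$$\|v_\rho(g,\mu)-v_\rho(g',\mu')\|\le\|g-g'\|+|S|\,\|\mu-\mu'\|/\rho .\tag{4}$$

***Forests.*** We use the matrix-forest theorem [Chebotarev and Agaev 2002; Freidlin and Wentzell 1984, Chapter 6]. Let $Q$ be a generator on $S$. A *forest* $F$ is an acyclic set of directed edges with at most one edge leaving each state. Its weight is $\rho^{|S|-|F|}\prod_{(x,x')\in F}Q(x,x')$.

The theorem says that the $(z,z')$ entry of the stochastic matrix $\rho(\rho-Q)^{-1}$ is the total weight of the forests in which the path from $z$ ends at $z'$, divided by the total weight of all forests. Consequently, if the off-diagonal entries of $Q'$ are within a factor $e^{\pm\theta}$ of those of $Q$, then
$$\rho(\rho-Q')^{-1}\le e^{2|S|\theta}\rho(\rho-Q)^{-1}\quad\text{entrywise.}\tag{5}$$

*Proof of Lemma 2.3.* Let $f=v_\rho(g,\mu)$ and $f'=v_\rho(g',\mu')$. At each state, choose $x^{-i}$ attaining the minimum in the equation for $f$. Then choose $a^i$ maximizing $\rho g'+\mu'f'$ against it. The resulting stationary profile $x$ satisfies
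$$\rho f\ge\rho g_x+Q_xf,\qquad\rho f'\le\rho g'_x+Q'_xf'.$$
The resolvents are nonnegative, so $f\ge\rho(\rho-Q_x)^{-1}g_x$ and $f'\le\rho(\rho-Q'_x)^{-1}g'_x$.

The off-diagonal entries of $Q_x$ and $Q'_x$ are the same averages of entries of $\mu$ and $\mu'$, so (5) applies. Since $0\le g_x\le1$, we obtain $f'-f\le\|g-g'\|+e^{2|S|\theta}-1$. Exchanging the two models completes the proof. ∎

## B Proofs of the Horizon Bound

*Proof of Lemma 3.1.* Equation (1) is a first-order condition over the real field, and it has a unique solution. By the Tarski–Seidenberg theorem, for each $i$ and $z$ the set
$$\{(g,\mu,c,\rho):\rho>0,\ v^i_\rho(g,\mu)(z)=c\}$$
is semi-algebraic. The fibres of a semi-algebraic set have a uniformly bounded number of connected components [van den Dries 1998, Chapter 3]. So there is $K_0\ge1$ such that, in every rate model, every level set of $\varphi(\rho)=v^i_\rho(z)$ has at most $K_0$ components.

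Take points $0<s_1<\dots<s_k\le\rho_0$. Let $N(c)$ count the indices $j$ for which $c$ lies strictly between $\varphi(s_j)$ and $\varphi(s_{j+1})$. By continuity, each such interval $(s_j,s_{j+1})$ meets the level set $\varphi^{-1}(c)$, while its endpoints do not belong to it. Different intervals therefore meet different components, and $N(c)\le K_0$.

The function $N$ vanishes outside an interval of length $\operatorname{osc}^i(\rho_0)$. Thus
$$\sum_j|\varphi(s_{j+1})-\varphi(s_j)|=\int N(c)\,dc\le K_0\operatorname{osc}^i(\rho_0).$$
Sum over $z$ and take $K=|S|K_0$. ∎

*Proof of Lemma 3.2.*

**The weights.** Let $V(\lambda)$ be the variation of $w$ on $(0,\lambda]$. It is continuous and nondecreasing, and tends to 0 as $\lambda\to0$. Hence $\lambda\mapsto(\lambda+V(\lambda))/\varepsilon$ is an increasing homeomorphism from $(0,\lambda_0]$ onto an interval $(0,r_0]$, with $r_0\le\varepsilon$. Its inverse $\ell$ satisfies
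$$\ell(r)\le\varepsilon r,\qquad|\ell(r)-\ell(r')|\le\varepsilon|r-r'|,\qquad\|w_{\ell(r)}-w_{\ell(r')}\|\le\varepsilon|r-r'|.\tag{6}$$

Write $h_t=h(z_t,a_t)$. Starting from $r_0$, define
$$\lambda_t=\ell(r_t),\qquad D_t=h_t-w_{\lambda_t}(z_{t+1})+3\varepsilon,\qquad r_{t+1}=\min\{r_0,\ r_t-\lambda_tD_t\}.$$
We have $-1\le D_t\le2$, so $|r_{t+1}-r_t|\le2\lambda_t$. Also $r_{t+1}\ge(1-2\varepsilon)r_t>0$, so the recursion is well defined.

**A submartingale.** Put $Y_t=w_{\lambda_t}(z_t)-r_t\in[-\varepsilon,1]$. By (6) and the inequality $r_t-r_{t+1}\ge\lambda_tD_t$,
$$\begin{aligned}
Y_{t+1}-Y_t&\ge w_{\lambda_t}(z_{t+1})-2\varepsilon\lambda_t-w_{\lambda_t}(z_t)+\lambda_tD_t\\
&=\lambda_th_t+(1-\lambda_t)w_{\lambda_t}(z_{t+1})-w_{\lambda_t}(z_t)+\varepsilon\lambda_t .
\end{aligned}$$
Now (3) gives $\mathbb E[Y_{t+1}-Y_t\mid\mathcal F_t]\ge\varepsilon\lambda_t$. Summing over $t$ yields $\mathbb E\sum_t\lambda_t\le2/\varepsilon$. So the number $N$ of stages with $r_t=r_0$ satisfies
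$$\mathbb EN\le2/(\varepsilon\lambda_0).\tag{7}$$

For a bounded stopping time $\tau$, we have $w_{\lambda_0}(z_\tau)\ge Y_\tau-V$ and $\mathbb EY_\tau\ge Y_0\ge w_{\lambda_0}(z)-\varepsilon$. This proves item 2.

**The averages.** Put $s(r)=\int_r^{r_0}dx/\ell(x)\ge0$.

Suppose first that $r_{t+1}<r_0$. Then $r_t-r_{t+1}=\lambda_tD_t$. Between these two points, (6) gives $|\ell(x)-\lambda_t|\le2\varepsilon\lambda_t\le\lambda_t/2$, and hence $|\lambda_t/\ell(x)-1|\le4\varepsilon$. It follows that
$$s(r_{t+1})-s(r_t)\le D_t+8\varepsilon.$$
If instead $r_{t+1}=r_0$, then $s(r_{t+1})-s(r_t)\le0\le D_t+1$. Summing over both cases,
$$0\le s(r_n)\le\sum_{t<n}D_t+8\varepsilon n+N .$$

By (6), $w_{\lambda_t}(z_{t+1})\ge Y_{t+1}-2\varepsilon\lambda_t\ge Y_{t+1}-\varepsilon$. Thus $D_t\le h_t-Y_{t+1}+4\varepsilon$, and
$$\frac1n\sum_{t<n}h_t\ge\frac1n\sum_{t=1}^nY_t-12\varepsilon-\frac Nn .$$
Take expectations. We have $\mathbb EY_t\ge w_{\lambda_0}(z)-\varepsilon$, and (7) gives $\mathbb EN/n\le\varepsilon$ when $n\ge2/(\varepsilon^2\lambda_0)$. This proves item 1. ∎

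*Proof of Theorem 3.3.* Use the increasing change of variable $\lambda=\rho\delta/(1+\rho\delta)$, and let $\lambda_0$ correspond to $\rho_0$. Put $h=1-g^i$ and $w_\lambda=1-v^i_\rho$. We have $\lambda_0\le\varepsilon^2/2$, and Lemma 3.1 gives $V\le\varepsilon^2/2$. So Lemma 3.2 applies.

Each weight $\lambda_t$ is a function of the public history. At stage $t$, let the other players use a profile $x^{-i}$ that attains the minimum in (2) for $\lambda_t$ and $z_t$. Then (3) holds whatever player $i$ does.

Finally, $\lambda_0\ge\rho_0\delta/2$. Hence $n\delta\ge4/(\varepsilon^2\rho_0)$ implies $n\ge2/(\varepsilon^2\lambda_0)$, and item 1 gives the result. ∎

*Proof of Corollary 3.4.* Let $\eta=\min\{\varepsilon/15,1/4\}$. Choose $\rho_0$ and $\delta_0$ such that $\|v^i_{\rho,\delta}-v^i\|\le\eta^2/(4K)$ whenever $\rho\le\rho_0$ and $\delta<\delta_0$. Decrease $\delta_0$ so that $\rho_0\delta_0\le\eta^2/2$. Theorem 3.3, applied with accuracy $\eta$, gives the bound $v^i+15\eta$ with $T=4/(\eta^2\rho_0)$. ∎

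## C Proofs for Zero-Sum Games

*Proof of Theorem 4.1.* If the joint limit is $v$, then $v^2_{\rho,\delta}=1-v_{\rho,\delta}\to1-v$. Corollary 3.4, applied to both players, shows that $v$ is the asymptotic uniform value.

Conversely, let $v$ be the asymptotic uniform value. Fix $\varepsilon$, and take $\delta_0$, $T$ and strategies as in Definition 2.2. With $\lambda=\rho\delta/(1+\rho\delta)$, the discounted payoff is the convex combination
$$\sum_{n\ge1}\lambda^2n(1-\lambda)^{n-1}\gamma_n .$$
The indices $n<T/\delta$ have total weight at most $\lambda^2(T/\delta)^2\le(\rho T)^2$. The two players' strategies therefore show that
$$\|v_{\rho,\delta}-v\|\le\varepsilon+(\rho T)^2\qquad\text{for all }\delta<\delta_0 .$$
This proves joint convergence. ∎

*Proof of Corollary 4.2.* Under strong convergence there are $\theta_\delta\to0$ such that $e^{-\theta_\delta}\mu\le\mu_\delta\le e^{\theta_\delta}\mu$ for all small $\delta$. By Lemma 2.3, $v^i_{\rho,\delta}\to v^i_\rho(g,\mu)$ uniformly in $\rho$. Therefore
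$$\lim_{(\rho,\delta)\to(0,0)}v^i_{\rho,\delta}=\lim_{\rho\to0}v^i_\rho(g,\mu).\tag{8}$$
Now apply Theorem 4.1. The argument for (8) works for any number of players. ∎

*Proof of Theorem 4.3.* Write $v_\rho=v_\rho(g,\mu)$ and $v=\lim_{\rho\to0}v_\rho$.

We first show that, in any model,
$$\min_zv_{\rho_0}(z)\le v_\rho\le\max_zv_{\rho_0}(z)\qquad\text{for }\rho\le\rho_0 .\tag{9}$$
Put $\alpha=\rho/\rho_0$, $b=\min_zv_{\rho_0}(z)$, and $f=\alpha v_{\rho_0}+(1-\alpha)b$. Then
$$\Phi(\rho g+\mu f)=\alpha\,\Phi(\rho_0g+\mu v_{\rho_0})=\rho v_{\rho_0}\ge\rho f .$$
Comparison gives $v_\rho\ge f\ge b$. The upper bound is symmetric.

Suppose that $v$ is the constant $c$, and take any family converging to $(g,\mu)$. Given $\eta>0$, choose $\rho_0$ with $\|v_{\rho_0}-c\|\le\eta$. By (4), $\|v_{\rho_0,\delta}-c\|\le2\eta$ for all small $\delta$. By (9), the same bound holds at every $\rho\le\rho_0$. Theorem 4.1 now gives the asymptotic uniform value.

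Suppose instead that $v(z_1)\ne v(z_2)$. Keep $g$, and form $\mu_\delta$ by adding rate $\delta$ towards $z_1$ from every other state, under every profile. This family converges to $(g,\mu)$. Its discounted equation is
$$(\rho+\delta)f=\Phi(\rho g+\mu f)+\delta f(z_1),$$
and substitution shows that the solution is
$$v_{\rho,\delta}=\frac{\rho}{\rho+\delta}\,v_{\rho+\delta}+\frac{\delta}{\rho+\delta}\,v_{\rho+\delta}(z_1).$$
At $z_2$, this tends to $v(z_1)$ along $\rho=\delta^2$ and to $v(z_2)$ along $\rho=\sqrt\delta$. By Theorem 4.1, there is no asymptotic uniform value. ∎

## D Proof of Equilibrium Existence

### D.1 Acceptable Plans

*Proof of Lemma 5.2.* Fix an admissible duration $\delta_*$ and work in $\Gamma(g,\mu,\delta_*)$, with kernel $p$. The matrix $\Pi_y$ is also the Cesàro limit of the powers of $I+\delta_*Q_y$, so $u_y$ is the long-run average payoff of $y$ in this game. We regard $v(z)$ as a vector in $\mathbb R^I$.

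**Step 1: a profile that protects everyone.** Let $0<\kappa\le1/4$. By Lemma 3.1, we can choose $\lambda_0$ so small that, for each $i$, Lemma 3.2 applies with accuracy $\kappa$ to $h=g^i$ and $w^i_\lambda=v^i_\rho$, and $\|w^i_{\lambda_0}-v^i\|\le\kappa$. Here $\lambda=\rho\delta_*/(1+\rho\delta_*)$. Denote the weights of player $i$ by $\lambda^i_t$.

At stage $t$, play a Nash equilibrium of the one-shot game with payoffs
$$\bigl(\lambda^i_tg^i+(1-\lambda^i_t)\,p\,w^i_{\lambda^i_t}\bigr)(z_t,\cdot).$$
An equilibrium gives each player at least their minmax value. By (2), condition (3) therefore holds for all players at once. Hence, for all large $n$ and all bounded stopping times $\tau$,
$$\gamma_n(z)\ge v(z)-15\kappa,\qquad\mathbb E_zv(z_\tau)\ge v(z)-4\kappa .\tag{10}$$

**Step 2: blocks.** For a nonempty set $C\subseteq S$, call a pair $(z,a)$ with $z\in C$ *internal* if $p(C\mid z,a)=1$, and an *exit* otherwise. Call $C$ *level* if $v$ is constant on $C$ and each state of $C$ can reach every other with positive probability using internal pairs.

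Singletons are level, and the union of two intersecting level sets is level. So the maximal level sets partition $S$. We call them *blocks*, and write $v(C)$ for the value of $v$ on a block.

A *flow* on $C$ is a probability $m$ on internal pairs such that
$$\sum_am(z',a)=\sum_{z,a}m(z,a)\,p(z'\mid z,a)\qquad\text{for all }z'.$$
We claim that every block satisfies at least one of the following.

- **(E)** Some probability $\xi$ on exits has $\sum\xi(z,a)\,pv(z,a)\ge v(C)$.
- **(F)** Some flow $m$ has $\sum m(z,a)\,g(z,a)\ge v(C)$.

Suppose that (E) fails. Separate the convex hull of the vectors $pv(z,a)$, taken over the exits, from $v(C)+\mathbb R^I_+$. This gives a probability vector $\beta$ and $c>0$ such that
$$\beta\cdot pv(z,a)\le\beta\cdot v(C)-c\qquad\text{for every exit }(z,a).$$
If there is no exit, any $\beta$ and $c$ will do.

Start the profile of Step 1 in $C$, and let $\tau$ be the first stage at which an exit is played. Then $\tau_n=\min\{\tau+1,n\}$ is a stopping time, and
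$$\mathbb E[\beta\cdot v(z_{\tau_n})]\le\beta\cdot v(C)-c\,\mathbb P(\tau<n).$$
By (10), $\mathbb P(\tau<\infty)\le4\kappa/c$.

Consider the expected empirical distribution of $(z_t,a_t)$ over $t<n$. It gives mass at least $1-4\kappa/c$ to the internal pairs of $C$, and it satisfies the flow equations up to $1/n$. For large $n$, its payoff is at least $v(C)-15\kappa$. Taking limit points, first as $n\to\infty$ and then as $\kappa\to0$, gives (F). This proves the claim.

**Step 3: the plan.** Call a block *final* if it satisfies (F). If a block has an internal pair, it has a flow $m_0$ that is positive on all its internal pairs. To obtain one, randomize uniformly over the internal pairs at each state and use the invariant distribution of the resulting irreducible chain. A block without internal pairs is a singleton, and there we put $m_0=0$.

For $0<\theta<1$, define
$$y_\theta(a\mid z)\ \propto\ \begin{cases}(1-\theta)m(z,a)+\theta m_0(z,a)&\text{on a final block},\\ m_0(z,a)+\theta\xi(z,a)&\text{on any other block}.\end{cases}$$

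A final block is a recurrent class of $y_\theta$, with state-action frequencies $(1-\theta)m+\theta m_0$. As $\theta\to0$, its long-run payoff tends to $\sum mg\ge v(C)$.

In any other block, an exit is eventually played. We check that the law of the first exit tends to $\xi$ as $\theta\to0$, from every starting state in the block. This is immediate if $m_0=0$. Otherwise, let $n_\theta(z)$ be the expected number of visits to $z$ up to and including the stage of the first exit. Then
$$n_\theta=\mathbf 1_{z_0}+n_\theta P_\theta,$$
where $P_\theta$ is the transition matrix restricted to internal pairs.

The total mass of $n_\theta$ tends to infinity, and $P_\theta$ tends to an irreducible stochastic matrix whose invariant distribution is the marginal $m_0(z)$. So $n_\theta$, once normalized, tends to that marginal. The first exit is $(z,a)$ with probability
$$n_\theta(z)\,\frac{\theta\xi(z,a)}{m_0(z)+\theta\sum_{a'}\xi(z,a')}.$$
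These probabilities sum to 1, so they tend to $\xi(z,a)$.

**Step 4: absorption.** Observe the chain just after each exit, and make the states of final blocks absorbing. By Step 3, the resulting kernel $M_\theta$ tends to a kernel $M$. On a non-final block, $M(z,\cdot)=\sum\xi(z',a)\,p(\cdot\mid z',a)$. By (E), $Mv\ge v$.

We show that $M$ reaches a final block almost surely. Otherwise it has a recurrent class $D$ of non-final states. A subharmonic function on a finite irreducible chain is constant, so $v$ is constant on $D$. Let $C^*$ be the union of the blocks that meet $D$. Then $v$ is constant on $C^*$.

The exits used by $M$ in these blocks lead only into $D$, so they are internal for $C^*$. Together with the internal pairs of the individual blocks, they connect all states of $C^*$. Thus $C^*$ is level. An exit leaves its own block with positive probability, so $C^*$ contains at least two blocks. This contradicts maximality.

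It follows that the absorption probabilities of $M_\theta$ converge to those of $M$. Together with Step 3 and $Mv\ge v$, this gives
$$\liminf_{\theta\to0}u_{y_\theta}(z)\ge\mathbb E^M_z\bigl[v(\text{absorbing state})\bigr]\ge v(z).$$
Fix $\theta$ so that $u_{y_\theta}\ge v-\varepsilon/2$. Letting $\rho\to0$ in (5) shows that $u_y$ is continuous among plans with the same support. So a sufficiently close rational plan with that support satisfies the lemma. ∎

### D.2 Schedules

*Proof of Lemma 5.3.* Fix a player, and write $Q=Q_y$ and $u=u^i_y$. Then $Qu=0$, and $u$ is constant on each recurrent class of $Q$. The Poisson equation $Qb=u-g^i_y$ has a solution $b$.

Let $k(z)$ be the expected time for the chain with generator $Q$ to reach a recurrent state. Thus $k=0$ on recurrent states and $Qk=-1$ on transient states.

Let $P$ be the transition matrix of $L$ consecutive stages of the schedule in $\Gamma_\delta$. Multiplying the one-stage matrices gives
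$$P=I+L\delta\,(Q+E_\delta),\qquad\|E_\delta\|\le\omega(\delta)\to0,$$
in the operator norm. The bound is uniform over the $L$ possible starting phases.

By strong convergence, for small $\delta$ every transition of the schedule is a transition of $Q$. So each recurrent class of $Q$ is closed under $P$. On recurrent states, therefore, $Pu=u$ and $Pk=k=0$.

On transient states, $|Pu-u|\le L\delta\,\omega(\delta)$, and $k-Pk\ge L\delta/2$ for small $\delta$. Hence $|Pu-u|\le2\omega(\delta)(k-Pk)$ at every state. Telescoping gives
$$\|P^ju-u\|\le2\omega(\delta)\|k\|\qquad\text{for all }j\ge0.\tag{11}$$

Let $\bar g(z)$ be the expected average payoff over $L$ stages started at $z$. The state changes during these stages with probability $O(\delta)$, so $\bar g=g^i_y+o(1)$. Also $(Pb-b)/(L\delta)=u-g^i_y+o(1)$. Therefore
$$\frac1J\sum_{j<J}P^j\bar g=\frac1J\sum_{j<J}P^ju-\frac{P^Jb-b}{JL\delta}+o(1),$$
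where $o(1)$ tends to 0 with $\delta$, uniformly in $J$.

By (11), the right side differs from $u$ by at most $2\|b\|/(JL\delta)+o(1)$. Take $J=\lfloor n/L\rfloor$. The remaining stages change the average by at most $L/n\le L\delta/T$. Choosing $T$ large and then $\delta_0$ small proves the claim for all players. ∎

### D.3 The Equilibrium

*Proof of Theorem 5.1.* Fix $\varepsilon>0$, and take $y$ from Lemma 5.2. By (8), Corollary 3.4 applies to every player. Choose $T_1$ and $\delta_1\le1$ that work, with accuracy $\varepsilon$, both in Lemma 5.3 and for all these punishments. We may also choose $\Lambda\ge1$ bounding all total jump rates of $\mu_\delta$ for $\delta<\delta_1$.

Define a profile $\sigma$ in $\Gamma_\delta$ as follows. The players follow the schedule of $y$ until someone deviates from it. From the next stage on, the other players use the punishment of Corollary 3.4 against the deviator. If several players deviate at once, the first in a fixed order is punished. The punished player plays a fixed action.

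Fix a horizon $n$, a player $i$, and a unilateral deviation. Let $\tau$ be the first stage at which $i$ leaves the schedule. Let $W_t(z)$ be the expected sum of $g^i_\delta$ over stages $t,\dots,n-1$ when the schedule is followed from state $z$ at stage $t$.

The process
$$\sum_{s<t}g^i_\delta(z_s,a_s)+W_t(z_t),$$
stopped at $\min\{\tau,n\}$, is a martingale for $\mathcal G_t=\sigma(z_0,a_0,\dots,z_t,a_t)$. So the deviator's expected gain in the sum of payoffs is
$$\mathbb E\Bigl[\mathbf 1_{\{\tau<n\}}\Bigl(\sum_{t=\tau}^{n-1}g^i_\delta(z_t,a_t)-W_\tau(z_\tau)\Bigr)\Bigr].$$
Condition on $\mathcal G_\tau$, and put $d=n-\tau$. There are two cases.

- If $(d-1)\delta<T_1$, the gain is at most $d\le T_1/\delta+1$.
- Otherwise the punishment has time to take effect. The state changes at stage $\tau$ with probability at most $\Lambda\delta$, so the deviator's expected sum is at most $1+d\,(v^i(z_\tau)+\Lambda\delta+\varepsilon)$. Lemmas 5.2 and 5.3 give $W_\tau(z_\tau)\ge d\,(v^i(z_\tau)-2\varepsilon)$. The gain is at most $1+d(3\varepsilon+\Lambda\delta)$.

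Dividing by $n$, the gain in average payoff is at most
$$3\varepsilon+\Lambda\delta+\frac{T_1+1}{n\delta}.$$
Take $\delta_0=\min\{\delta_1,\varepsilon/\Lambda\}$ and $T=\max\{T_1,(T_1+1)/\varepsilon\}$. For $\delta<\delta_0$ and $n\delta\ge T$, the gain is at most $5\varepsilon$. By Lemma 5.3, the payoff of $\sigma$ is within $\varepsilon$ of $u_y$. Thus $u_y$ satisfies the inequalities of Definition 2.2 with error $6\varepsilon$.

Finally, let $\varepsilon$ tend to 0 along a sequence for which the vectors $u_y\in[0,1]^{I\times S}$ converge. Their limit is an asymptotic uniform equilibrium payoff. ∎
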